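\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\EF}{\mathsf{EF}}
\newcommand{\Eval}{\mathsf{Eval}}
\newcommand{\Cut}{\mathsf{Cut}}
\newcommand{\eps}{\varepsilon}

\title{\bfseries A Short Proof of the $1/4$ Guarantee for\\
Envy-Free Cake Division with Connected Pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barman and Kulkarni showed that a cake can be divided among $n$ agents in polynomial time, one interval per agent, so that envy is at most $\frac14+o(1)$ additively and at most a factor of $2+o(1)$ multiplicatively. Their algorithm has two phases, interval growing and envy-cycle elimination, and its analysis follows several invariants through both.

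We give a short, self-contained proof of this theorem, in the same Robertson--Webb model and under the same assumptions. Our algorithm is a single loop on a fixed grid. It splits the cake so that each agent's interval consists, up to one grid cell, of two intervals that nobody envies. Both guarantees follow from this property and one observation: among three disjoint intervals, each worth at least $\frac14$, the middle one leaves at most $\frac12$ on either side.
\end{abstract}

\section{Introduction}

Cake cutting asks how to share a divisible resource among agents who value its parts differently~\cite{RW98}. The resource is the interval $[0,1]$, and each of $n$ agents has an additive valuation $v_i$ of total value one. When the resource is a time window or a strip of land, each share should be a single interval. A division into intervals $I_1,\ldots,I_n$ is envy-free if $v_i(I_i)\ge v_i(I_j)$ for all $i$ and $j$.

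Such a division always exists~\cite{Str80,Su99}, but for three or more agents no finite protocol finds one~\cite{Str08}. It is therefore natural to ask how little envy can be guaranteed in polynomial time. Goldberg et al.~\cite{GHS20} achieved additive envy $\frac13$, and Arunachaleswaran et al.~\cite{ABKR19} achieved a multiplicative factor of $2+o(1)$. Barman and Kulkarni~\cite{BK23} lowered the additive bound to $\frac14+o(1)$ while keeping the factor $2+o(1)$. To our knowledge these remain the best polynomial-time guarantees for general instances. This paper gives a simpler proof of their result.

\paragraph{Our Results and Techniques.}
For every $\delta\in(0,1)$ we compute, in time polynomial in $n$ and $1/\delta$, a connected division of the whole cake with
\[
v_i(I_i)\ \ge\ v_i(I_j)-\frac14-\frac{\delta}{3n}
\qquad\text{and}\qquad
v_i(I_i)\ \ge\ \frac{1}{2+\delta}\,v_i(I_j)
\qquad\text{for all } i,j
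\]
(Theorems~\ref{thm:add} and~\ref{thm:mult}). Theorems~1 and~2 of~\cite{BK23} (arXiv numbering) give additive envy $\frac14+\frac{2\delta}{n}$ and multiplicative ratio $\frac1{2+c}$, for parameters $\delta,c\in(0,1)$. Running our algorithm with parameter $\min\{\delta,c\}$ yields both in one division.

The algorithm first cuts the cake into small cells. While some unassigned gap is envied, it hands a shortest envied prefix or suffix of that gap to an agent who envies it, and that agent gives up her old piece. At the end, each piece absorbs one neighboring gap. Three choices keep the proof short.
\begin{itemize}
\item \emph{No second phase.} We always cut from the end of the gap that is farther from an empty gap. Then one of the $n+1$ gaps is empty at all times. Envy graphs and cycle elimination are not needed, and no invariant has to be proved twice.
\item \emph{No continuous knife.} On the grid, a piece minus its last cell is simply not envied. This holds however the agents score intervals. The modified valuations of~\cite{BK23} thus need no cut queries of their own, and no lemmas about intervals that are bifurcating with a margin.
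\item \emph{No analysis of positions.} A single claim about three disjoint intervals replaces the case analysis over the relative positions of pieces and gaps. It leads to one inequality (Lemma~\ref{lem:key}) that contains both guarantees.
\end{itemize}

Several ingredients come from earlier work. Bifurcating intervals, the idea of ranking them above all other intervals, and the summation in the proof of Theorem~\ref{thm:mult} are taken from~\cite{BK23}, and Claim~\ref{claim:three} distills a computation in their case analysis. Trading a piece for part of an envied gap is the interval-growing method of~\cite{ABKR19}. To our knowledge, cutting from either end in order to keep at most $n$ nonempty gaps also originates there, in the $(2+o(1))$-approximation of the extended version; Lemma~\ref{lem:empty} is our form of that device. Handing out a minimal envied set is familiar from indivisible goods~\cite{CKMS21}, and the grid is standard~\cite{LMMS04,BN22}. Our contribution is the way these are combined and the resulting short analysis. No result of these papers is used without proof.

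\paragraph{Additional Related Work.}
Kawase et al.~\cite{KRS26} recently proved that finding a connected division with additive envy at most $\eps$ is PPAD-complete when $n$ is part of the input, even if $\eps$ is given in unary. For a fixed number of agents, $\mathrm{poly}(\log(1/\eps))$ queries suffice when $n\le5$~\cite{FHLT26,MS26}, but not when $n\ge7$~\cite{MS26}. The paper~\cite{BK23} also contains a separate result on instances with few distinct valuations, which we do not revisit.

\section{Notation and Preliminaries}

Each agent $i\in[n]$ has a valuation $v_i$ on the subintervals of $[0,1]$. As in~\cite{BK23}, it is nonnegative, additive, normalized ($v_i([0,1])=1$), and divisible: for all $x\le y$ and $\lambda\in[0,1]$, some $z\in[x,y]$ has $v_i([x,z])=\lambda\,v_i([x,y])$. Points have value zero, so intervals that share only an endpoint count as disjoint.

Valuations are accessed by Robertson--Webb queries~\cite{RW98}. The query $\Eval_i(x,y)$ returns $v_i([x,y])$. The query $\Cut_i(x,\nu)$ returns the leftmost $y$ with $v_i([x,y])\ge\nu$, or $1$ if there is none.

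\paragraph{Allocations.}
An \emph{allocation} $(I_1,\ldots,I_n)$ consists of pairwise disjoint intervals whose union is $[0,1]$. Agent $i$ receives $I_i$.

\begin{definition}[Approximate envy-freeness]
An allocation is \emph{$\gamma$-$\EF$} if $v_i(I_i)\ge v_i(I_j)-\gamma$ for all $i,j\in[n]$. It is \emph{$\alpha$-mult-$\EF$} if $v_i(I_i)\ge\alpha\,v_i(I_j)$ for all $i,j\in[n]$.
\end{definition}

\paragraph{Cells and Blocks.}
Given $\eps\in(0,1)$, let each agent $i$ mark the points $\Cut_i(0,k\eps)$ for all integers $k\ge1$ with $k\eps<1$. By divisibility, she values the cake to the left of her $k$th mark at exactly $k\eps$. The marks of all the agents together cut the cake into $m\le n/\eps+1$ \emph{cells}, and every cell is worth at most $\eps$ to every agent.

A \emph{block} is a union of consecutive cells, possibly empty. There are at most $m^2$ nonempty blocks. Prefixes, suffixes, and differences of blocks always consist of whole cells.

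\section{Approximation Algorithm for Connected Cake Division}

We begin with the notion that accounts for the constant $\frac14$.

\begin{definition}[Bifurcating intervals~\cite{BK23}]
An interval $[x,y]$ is \emph{bifurcating} for agent $i$ if
\[
v_i([x,y])\ge\tfrac14,\qquad v_i([0,x])\le\tfrac12,\qquad v_i([y,1])\le\tfrac12 .
\]
\end{definition}

\begin{claim}\label{claim:three}
If three pairwise disjoint intervals are each worth at least $\frac14$ to agent $i$, then the middle one is bifurcating for $i$.
\end{claim}
\begin{proof}
Let $[x,y]$ be the middle interval. Each of $[0,y]$ and $[x,1]$ contains two of the three intervals, and so is worth at least $\frac12$. Hence their complements $[y,1]$ and $[0,x]$ are each worth at most $\frac12$.
\end{proof}

The algorithm compares blocks by their \emph{scores}
\[
u_i(X)=\begin{cases}2&\text{if $X$ is bifurcating for $i$,}\\ v_i(X)&\text{otherwise.}\end{cases}
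\]
Until Lemma~\ref{lem:key}, we use only that scores are nonnegative, are easy to compute, and satisfy $u_i(\emptyset)=0$.

\subsection{Trading Pieces for Parts of Gaps}

The algorithm maintains a \emph{layout}: a list of blocks
\[
G_0,\ Q_1,\ G_1,\ Q_2,\ \ldots,\ Q_n,\ G_n
\]
that partition the cake from left to right. The $G_k$ are \emph{gaps} and the $Q_k$ are \emph{pieces}. Any entry may be empty, and an empty entry still has its place in the list. Each agent owns exactly one piece, and $P_i$ denotes the piece that agent $i$ currently owns.

A block $X$ is \emph{envied} if $u_i(X)>u_i(P_i)$ for some agent $i$. In particular, the empty block is never envied.

\begin{algorithm}[ht]
\caption{Connected cake division}\label{alg:main}
\textbf{Input:} Query access to $v_1,\ldots,v_n$ and a parameter $\eps\in(0,1)$.\\
\textbf{Output:} An allocation $(I_1,\ldots,I_n)$.
\begin{algorithmic}[1]
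\STATE Compute the cells. Set $G_n=[0,1]$, make all other entries of the layout empty, and give one empty piece to each agent.
\WHILE{some gap $G_k$ is envied}
\STATE Pick an empty gap $G_z$.
\STATE\label{line:split} If $z>k$, let $X$ be the shortest envied prefix of $G_k$, and replace $G_k$ by $\emptyset,\,X,\,G_k\setminus X$.\\
If $z<k$, let $X$ be the shortest envied suffix of $G_k$, and replace $G_k$ by $G_k\setminus X,\,X,\,\emptyset$.
\STATE\label{line:trade} Pick an agent $a$ with $u_a(X)>u_a(P_a)$. Merge her piece and the two gaps next to it into a single gap, and make $X$ her new piece.
\ENDWHILE
\STATE\label{line:attach} Pick an empty gap $G_z$. For each $k\in[n]$, the owner $i$ of $Q_k$ receives $I_i=G_{k-1}\cup Q_k$ if $k\le z$, and $I_i=Q_k\cup G_k$ if $k>z$.
\end{algorithmic}
\end{algorithm}

In Line~\ref{line:split} of Algorithm~\ref{alg:main}, we have $z\ne k$ because an envied gap is nonempty, and $X$ exists because $G_k$ itself is envied. This line replaces one gap by a gap, a piece, and a gap. Line~\ref{line:trade} does the reverse, so each iteration ends with a layout. The next lemma shows that the empty gap required by the algorithm is always available.

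\begin{lemma}\label{lem:empty}
Initially, and after every iteration, some gap is empty.
\end{lemma}
\begin{proof}
Initially $G_0$ is empty. In an iteration, just after Line~\ref{line:split}, there are two empty gaps: $G_z$ and the newly inserted one. At least two pieces lie between them in the list, namely $X$ and $Q_{k+1}$ if $z>k$, and $Q_k$ and $X$ if $z<k$. Line~\ref{line:trade} changes only two gaps, and these have exactly one piece between them. So at least one of the two empty gaps is left unchanged.
\end{proof}

\subsection{Runtime Analysis}

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg:main} returns an allocation in time polynomial in $n$ and $1/\eps$.
\end{lemma}
\begin{proof}
The cells are found with at most $n/\eps$ cut queries. After that, $nm$ evaluation queries give every agent's value for every prefix of the cake that is a block. These values determine any score in constant time.

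Each iteration strictly raises the score $u_a(P_a)$ of one agent and leaves the other agents' pieces alone. Hence no agent receives the same block twice, and there are at most $nm^2$ iterations. Each takes $O(n(n+m))$ steps, and $m\le n/\eps+1$.

Finally, Line~\ref{line:attach} joins every gap other than the empty gap $G_z$ to exactly one neighboring piece. The sets $I_i$ are therefore intervals that partition the cake.
\end{proof}

\subsection{Approximation Guarantee}

In the following statements, the pieces $P_i$ and the word ``envied'' refer to the final layout.

\begin{lemma}\label{lem:two}
Every $I_j$ is the disjoint union of at most one cell and two blocks that are not envied.
\end{lemma}
\begin{proof}
The interval $I_j$ consists of $P_j$ and one gap. The gap is not envied, since the loop has ended. If $P_j$ is empty, we are done. Otherwise $P_j$ was chosen as a shortest envied prefix or suffix of some gap. The prefix or suffix that is one cell shorter was not envied at that time. It is still not envied, because the scores $u_i(P_i)$ never decrease.
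\end{proof}

\begin{lemma}\label{lem:key}
For all agents $i,j\in[n]$,
\[
v_i(I_j)\ \le\ v_i(I_i)+\min\left\{v_i(I_i),\tfrac14\right\}+\eps .
\]
\end{lemma}
\begin{proof}
We may assume $i\ne j$. Let $t=v_i(P_i)$. Since $t\le v_i(I_i)$, it suffices to show that $v_i(I_j)\le t+\min\{t,\frac14\}+\eps$.

If $P_i$ is bifurcating for $i$, then $t\ge\frac14$. As $I_j$ lies on one side of $P_i$, we get $v_i(I_j)\le\frac12\le t+\min\{t,\frac14\}$.

Otherwise $u_i(P_i)=t<2$. Let $A$ and $B$ be the two blocks of $I_j$ given by Lemma~\ref{lem:two}, named so that $v_i(B)\le v_i(A)$. Both have $u_i$-score at most $t$. So neither is bifurcating for $i$, and
\[
v_i(B)\le v_i(A)\le t=v_i(P_i).
\]
The intervals $B$, $A$, and $P_i$ are pairwise disjoint and none is bifurcating for $i$, so Claim~\ref{claim:three} forces $v_i(B)<\frac14$. Hence
\[
v_i(I_j)\le v_i(A)+v_i(B)+\eps\le t+\min\{t,\tfrac14\}+\eps. \qedhere
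\]
\end{proof}

The two terms of the minimum give the two guarantees.

\begin{theorem}\label{thm:add}
For every cake division instance with $n$ agents and every $\delta\in(0,1)$, Algorithm~\ref{alg:main} with $\eps=\frac{\delta}{3n}$ computes a $\left(\frac14+\frac{\delta}{3n}\right)$-$\EF$ allocation. It uses Robertson--Webb queries and runs in time polynomial in $n$ and $1/\delta$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:time} gives the running time, and Lemma~\ref{lem:key} gives $v_i(I_j)\le v_i(I_i)+\frac14+\eps$.
\end{proof}

\begin{theorem}\label{thm:mult}
The allocation of Theorem~\ref{thm:add} is also $\frac{1}{2+\delta}$-mult-$\EF$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:key} gives $v_i(I_j)\le2v_i(I_i)+\eps$ for all $i,j$. Summing over $j$ yields $1\le2n\,v_i(I_i)+\frac{\delta}{3}$, so $v_i(I_i)\ge\frac1{3n}$. Therefore $\eps\le\delta\,v_i(I_i)$, and $v_i(I_j)\le(2+\delta)\,v_i(I_i)$.
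\end{proof}

\begin{remark}
The iteration bound in Lemma~\ref{lem:time} is cruder than the $O(n^2/\delta)$ of~\cite{BK23}. To match theirs, round the scores of non-bifurcating blocks down to multiples of $\eps$. Each agent then trades at most $1/\eps+1$ times. In the second case of Lemma~\ref{lem:key} we now have $v_i(B)\le v_i(A)\le t+\eps$, and Claim~\ref{claim:three} gives $\min\{v_i(B),t\}<\frac14$. Thus $v_i(B)\le\min\{t,\frac14\}+\eps$, and the lemma holds with $3\eps$ in place of $\eps$. Both theorems follow with $\eps=\frac{\delta}{9n}$.
\end{remark}

\section{Conclusion and Future Work}

The guarantees of Barman and Kulkarni follow from a combinatorial statement that holds for arbitrary scores (Lemma~\ref{lem:two}) and one fact about three intervals (Claim~\ref{claim:three}).

This separation also shows where the argument stops. Split the cake into four consecutive intervals, each worth $\frac14$ to some agent. Whatever scores she uses, she could hold her highest-scoring quarter while another agent holds two adjacent quarters among the other three. She would score neither of these above her own, yet her envy would be $\frac14$. An additive bound below $\frac14$ therefore needs more than Lemma~\ref{lem:two} with different scores. Whether such a bound, or a multiplicative factor below $2$, can be achieved in polynomial time is a natural question for future work.

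\end{document}
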